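\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Emb}{\textup{\textsc{Embed}}}
\newcommand{\QEmb}{\textup{\textsc{QEmbed}}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{thm}{subsection}
\numberwithin{equation}{subsection}

\begin{document}

\title[Hardness of the time-inhomogeneous embedding problem]{The Time-Inhomogeneous Embedding Problem for Markov Chains and Quantum Channels is NP-Hard}
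\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The embedding problem asks whether a given stochastic matrix is the transition matrix of a continuous-time Markov chain. Its quantum version asks whether a given channel is produced by a Lindblad equation. Both questions are known to be NP-hard when the generator must be constant in time. When the generator may vary in time, as in the work of Goodman and Johansen and in the usual notion of quantum Markovianity, their complexity has to our knowledge been unknown.

We prove that both time-dependent problems are NP-hard, even at constant accuracy. There is a $\delta>0$, independent of the dimension, for which it is NP-complete to distinguish embeddable inputs from inputs at distance at least $\delta$ from all embeddable ones. The hard inputs can be taken symmetric and, with $\delta$ reduced accordingly, as close to the identity as desired. The proof uses an idea from the theory of Schr\"odinger bridges with regime switching: extra regimes can record events in the interior of a path as part of its terminal distribution.
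\end{abstract}
\keywords{Embedding problem, time-inhomogeneous Markov chain, regime switching, quantum Markovianity, infinitesimal divisibility, NP-completeness}
\subjclass{60J27, 68Q17, 81S22, 15B51}

\maketitle

\section{Introduction}
This paper is about what a single transition matrix reveals of the dynamics behind it. Suppose that a system with finitely many regimes is observed at two times, and that the probability of passing from each regime to each other one is known. One would like to decide whether these numbers could come from a memoryless mechanism running continuously between the observations. Switching rates often change with time, so it is natural to allow them to do so. The resulting question has been studied since 1970 for Markov chains and since 2008 for open quantum systems, and general criteria have been found only in the smallest dimensions. We show that no efficient criterion exists unless $\mathrm P=\mathrm{NP}$, even if an error of fixed size is tolerated.

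\subsection{Set-up of the problem}
Let $\cS=\{1,\dots,n\}$ be the set of regimes. A \textit{rate matrix} has non-negative off-diagonal entries and zero row sums. Given an integrable family of rate matrices $Q(t)=(q_{xy}(t))$, $t\in[0,1]$, the transition matrices of the associated chain solve
\begin{equation}\label{eq:kolm}
\partial_tP(s,t)=P(s,t)Q(t),\qquad P(s,s)=I .
\end{equation}
We write $q_x:=-q_{xx}$ for the rate of leaving $x$.

\begin{dfn}
A stochastic matrix is \textup{embeddable} if it equals $P(0,1)$ for some solution of \eqref{eq:kolm}. The set of embeddable $n\times n$ matrices is denoted by $\cE_n$.
\end{dfn}

\noindent By a theorem of Goodman \cite{Goodman}, every continuous family of stochastic matrices that satisfies the Chapman--Kolmogorov equations and $P(s,s)=I$ takes the form \eqref{eq:kolm} after a change of time.

In the quantum setting, the regimes label an orthonormal basis $\ket1,\dots,\ket n$ of $\C^n$. A \textit{channel} is a completely positive, trace-preserving linear map on $n\times n$ complex matrices. Equation \eqref{eq:kolm} is replaced by the Lindblad equation \cite{GKS,Lindblad}
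\begin{equation}\label{eq:lind}
\dot\rho=\cL_t(\rho):=-i[H(t),\rho]+\sum_k\Big(L_k(t)\rho L_k(t)^*-\tfrac12\{L_k(t)^*L_k(t),\rho\}\Big),
\end{equation}
where $H$ is Hermitian and integrable, and the finitely many \textit{jump operators} $L_k$ are square integrable.

\begin{dfn}
A channel is \textup{Markovian} if it is the map $\rho(0)\mapsto\rho(1)$ for some equation \eqref{eq:lind}. The set of Markovian channels is denoted by $\cM_n$.
\end{dfn}

\noindent The closure of $\cM_n$ is the set of \textit{infinitesimally divisible} channels of Wolf and Cirac \cite{WolfCirac}.

Distances between stochastic matrices are measured by $\norm{M}:=\max_x\sum_y|M_{xy}|$, which is twice the largest total variation distance between corresponding rows. For maps on matrices we use the induced trace norm $\norm{\Psi}:=\sup\{\norm{\Psi(\rho)}_1:\norm\rho_1\le1\}$, the supremum being over all complex matrices.

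\begin{dfn}
Let $\delta>0$. In the problem $\Emb_\delta$, the input is a rational stochastic matrix $P$. It must be accepted if $P\in\cE_n$, and rejected if $\norm{P-P'}\geq\delta$ for every $P'\in\cE_n$. The problem $\QEmb_\delta$ is defined in the same way, with $\cM_n$ in place of $\cE_n$ and a channel with entries in $\mathbb Q+i\mathbb Q$ as the input.
\end{dfn}

\noindent Either answer is allowed on the remaining inputs. Hence an algorithm for exact membership solves these problems too.

\subsection{Recording Interior Events by Regimes}
The starting point is the work of Zlotchevski and Chen \cite{ZC} on Schr\"odinger bridges with regime switching. There the two endpoint marginals are prescribed. The solution is a Markov process whose switching rates are those of a reference process, multiplied by ratios of a backward potential $\varphi$. In \cite[Section 4]{ZC} an additional regime stores the position at which a particle was killed. The authors point out that in this way information from the interior of a path becomes terminal data, on which a target can be imposed.

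We use this idea to record the \textit{order} of switches. Let $e=(x,v)$ and $f=(v,y)$ be two switches, each with total intensity $\eps$. Their rates, divided by $\eps$, are the densities of two random times $T_e$ and $T_f$, which we take to be independent. If there is no other short route from $x$ to $y$, then
\begin{equation}\label{eq:idea}
P_{xy}(0,1)\approx\eps^2\,\Prob(T_e<T_f).
\end{equation}
A particle started at $x$ and found at $y$ thus certifies that $e$ happened before $f$. Prescribing the whole transition matrix imposes a system of inequalities on the times $T_e$, and a suitable choice of regimes turns this system into an instance of 3-SAT. The formula \eqref{eq:idea} is only motivation; the estimates actually used are proved below.

\subsection{Main Results}
The results come in three parts. None of the constants depends on $n$.

\subsection*{Markov chains}
In \textbf{Theorem \ref{thm:classical}} we prove that $\Emb_\delta$ is NP-hard for an absolute constant $\delta>0$. More precisely, for every sufficiently small fixed $\eps>0$ with $\sqrt\eps$ rational, it is NP-hard for $\delta=\eps^{5/2}$, even on symmetric matrices with positive entries and $\norm{P-I}\le12\eps$.

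\subsection*{Quantum channels}
In \textbf{Theorem \ref{thm:quantum}} we prove the same for $\QEmb_\delta$, on unital self-adjoint channels within $12\eps$ of the identity. The diamond norm dominates our norm, so the result holds for it as well. This theorem does not follow formally from the classical one, because a Lindblad equation can rotate the basis and make different routes interfere. The main tool is \textbf{Lemma \ref{lem:qslow}}, which shows that a Markovian channel close to the identity can only be generated with few jumps.

\subsection*{Certificates}
In \textbf{Theorem \ref{thm:np}} we show that both problems belong to NP. They are therefore NP-complete for all small $\delta$, as stated in \textbf{Corollary \ref{cor:complete}}.

\subsection{Motivation, Background and Assumptions}
The embedding problem with a constant generator goes back to Elfving \cite{Elfving} and Kingman \cite{Kingman}. The closest earlier result to ours is due to Cubitt, Eisert and Wolf \cite{CEW}, who proved that this problem and its quantum analogue are NP-hard, with the precision given as part of the input. Bausch and Cubitt \cite{BC} treated the related problem of extracting roots.

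The difficulty in \cite{CEW} lies in choosing a branch of the matrix logarithm. It says nothing about $\cE_n$ or $\cM_n$, since a matrix with no admissible logarithm may still be generated by time-dependent rates. That difficulty also disappears near the identity: if all diagonal entries of a stochastic matrix exceed $1/2$, the principal logarithm is the only candidate for a constant generator \cite{Cuthbert}. Our hard matrices lie in this region.

The time-inhomogeneous problem was developed by Goodman \cite{Goodman} and Johansen \cite{Johansen}. For three states, criteria were obtained by Johansen and Ramsey \cite{JR} and by Frydman \cite{Frydman}. Robert \cite{Robert} recently proved that every matrix in $\cE_3$ is a product of at most seven elementary stochastic matrices. Baake and Sumner \cite{BS} review the subject and its role in phylogenetics, leaving four states for future work. On the quantum side, Wolf and Cirac \cite{WolfCirac} characterized the infinitesimally divisible qubit channels, and Caro and Graswald \cite{CG} gave necessary conditions in higher dimensions. See \cite{RHP} for the physical background. We know of no earlier hardness result for either time-dependent problem.

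Some ingredients are borrowed. Probabilities of the form $\Prob(T_e<T_f)$ for independent variables are the subject of the Steinhaus--Trybu\l a paradox \cite{ST}. Abels and Vinberg \cite{AV} identified them with the second-order coordinates of a free nilpotent semigroup, which is the algebraic content of \eqref{eq:idea}. The expansion of a Lindblad evolution in the number of jumps is standard \cite{Davies}. One step of Lemma \ref{lem:qslow} is an elementary instance of the trade-off between information and disturbance \cite{KSW}.

The reduction starts from a Boolean formula $F$ in conjunctive normal form that satisfies the following condition.

\medskip
\noindent\textbf{Assumption (F).} Each clause of $F$ consists of three literals on three distinct variables, and each variable occurs in at most four clauses.
\medskip

\noindent Tovey \cite{Tovey} proved that deciding the satisfiability of such formulas is NP-complete. This is the only result from complexity theory that we use.

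\subsection{Notation and Terminology}
The constants in $O(\cdot)$ are absolute. The phrase ``$\eps$ is small'' means that $\eps$ is below an absolute constant. In Sections \ref{sec:clocks} and \ref{sec:classical}, inequalities and absolute values of matrices are entrywise, and $J$ is the all-ones matrix. In Section \ref{sec:quantum}, inequalities between Hermitian matrices refer to the positive semidefinite order. The operator, Hilbert--Schmidt and trace norms are $\norm\cdot_\op$, $\norm\cdot_\HS$ and $\norm\cdot_1$, and $|\psi|$ is the Euclidean norm of a vector. Every channel has induced trace norm one.

\section{The Switching Clocks}\label{sec:clocks}
In this section we translate the formula $F$ into a question about independent random times. Assumption \textbf{(F)} is in force from now on.

\subsection{The Regime Graph}
Number the variables of $F$, and write $\bar\ell$ for the negation of a literal $\ell$. For a clause $C$, list its literals as $\ell_1,\ell_2,\ell_3$ in increasing order of their variables.

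The regimes are $(\ell,0)$ and $(\ell,1)$ for each literal $\ell$, and $(C,2)$, $(C,3)$ and $(C,4)$ for each clause $C$. The second coordinate, read modulo $5$, is called the \textit{layer}. For every literal $\ell$, every clause $C$ and $r=1,2,3$, we introduce the arcs
\begin{gather*}
X_\ell:(\ell,0)\to(\ell,1),\qquad U_{C,r}:(\ell_r,1)\to(C,2),\qquad Y_C:(C,2)\to(C,3),\\
Z_C:(C,3)\to(C,4),\qquad V_{C,r}:(C,4)\to(\bar\ell_r,0).
\end{gather*}
Each arc advances the layer by one. A pair of arcs $(e,f)$ is \textit{consecutive} if $f$ starts where $e$ ends. There are five types of consecutive pairs, and we attach a number $\beta(e,f)$ to each:
\[
\begin{array}{c|ccccc}
(e,f)&(X_{\ell_r},U_{C,r})&(U_{C,r},Y_C)&(Y_C,Z_C)&(Z_C,V_{C,r})&(V_{C,r},X_{\bar\ell_r})\\\hline
\beta(e,f)&0&1-r/3&5/9&(r-1)/3&0
\end{array}
\]
Two regimes are \textit{neighbours} if an arc joins them in either direction.

\begin{lem}\label{lem:graph}
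Every regime has at most five neighbours. If $x\to v\to y$ are consecutive arcs, then $x$ and $y$ are distinct, they are not neighbours, and $v$ is their only common neighbour.
\end{lem}
\begin{proof}
The degree bound follows from Assumption \textbf{(F)}. The layers of $x$ and $y$ differ by two, so $x$ and $y$ are distinct and are not neighbours. A common neighbour $w$ must lie in the layer between them, so that $x\to w\to y$. In each of the five types, either $x$ has only one outgoing arc or $y$ has only one incoming arc. Hence $w=v$.
\end{proof}

\subsection{Clocks and Truth Assignments}
A \textit{schedule} is a family of independent real random variables $T_e$, indexed by the arcs, each having a density. We call it \textit{$\sigma$-admissible} if
\[
\Prob(T_e<T_f)\le\beta(e,f)+\sigma\qquad\text{for every consecutive pair }(e,f).
\]
In the next proof, the name of an arc also stands for its random time.

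\begin{prop}\label{prop:clocks}
\begin{enumerate}
\item If $F$ is satisfiable, there is a $0$-admissible schedule whose densities are step functions on $[0,1]$.
\item If there is a $\frac1{100}$-admissible schedule, then $F$ is satisfiable.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Fix a satisfying assignment. For a literal $\ell$ on the $i$-th variable, put $t_\ell:=10i+5$ if $\ell$ is true and $t_\ell:=10i$ if it is false. Let $\mu[k]$ be the uniform law on $[k,k+1)$, and choose
\begin{gather*}
X_\ell\sim\mu[t_\ell],\qquad U_{C,r}\sim\mu[t_{\ell_r}-1],\qquad V_{C,r}\sim\mu[t_{\bar\ell_r}+1],\\
Y_C\sim\frac13\sum_{r=1}^3\mu[t_{\ell_r}-2],\qquad Z_C\sim\frac13\sum_{r=1}^3\mu[t_{\bar\ell_r}+2].
\end{gather*}
All the intervals belonging to the $i$-th variable lie in $[10i-2,10i+8)$. Thus the intervals of different variables are ordered by the index of the variable.

The two probabilities with $\beta=0$ vanish. The event $U_{C,r}<Y_C$ occurs exactly when $Y_C$ uses a component of index greater than $r$, which has probability $1-r/3$. Likewise $\Prob(Z_C<V_{C,r})=(r-1)/3$. If $Y_C$ and $Z_C$ use components $r$ and $r'$, then $Y_C<Z_C$ exactly when $r<r'$, or when $r=r'$ and $\ell_r$ is false. At most two literals of $C$ are false, so $\Prob(Y_C<Z_C)\le(3+2)/9$. An increasing affine change of time moves all the supports into $[0,1]$.

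(2) Let $\sigma=1/100$ and let $m_\ell$ be a median of $X_\ell$. For each variable, declare true the literal with the larger median, breaking ties arbitrarily. Then $m_\ell\le m_{\bar\ell}$ whenever $\ell$ is false.

Suppose that all three literals of a clause $C$ are false, and drop $C$ from the notation. Let $G_Y$ and $G_Z$ be the distribution functions of $Y$ and $Z$. By independence,
\[
\sigma\ge\Prob(X_{\ell_r}<U_r)\ge\tfrac12\,\Prob(U_r>m_{\ell_r}),
\]
and therefore
\[
1-\tfrac r3+\sigma\ge\Prob(U_r<Y)\ge\Prob(U_r\le m_{\ell_r})\,\Prob(Y>m_{\ell_r})\ge1-G_Y(m_{\ell_r})-2\sigma .
\]
In the same way, $\Prob(V_r\le m_{\bar\ell_r})\le2\sigma$, and
\[
\tfrac{r-1}3+\sigma\ge\Prob(Z<V_r)\ge G_Z(m_{\bar\ell_r})-2\sigma\ge G_Z(m_{\ell_r})-2\sigma .
\]
We have obtained, for $r=1,2,3$,
\[
G_Y(m_{\ell_r})\ge\tfrac r3-3\sigma,\qquad G_Z(m_{\ell_r})\le\tfrac{r-1}3+3\sigma .
\]
The variable $G_Z(Z)$ is uniform on $[0,1]$. When it falls in $(\frac{r-1}3+3\sigma,\frac r3)$, we have $Z>m_{\ell_r}$ and hence $G_Y(Z)\ge\frac r3-3\sigma$. These three intervals are disjoint, so
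\[
\Prob(Y<Z)=\mathbb E\,G_Y(Z)\ge\big(\tfrac13-3\sigma\big)\sum_{r=1}^3\big(\tfrac r3-3\sigma\big)\ge\tfrac23-9\sigma>\tfrac59+\sigma .
\]
This contradicts admissibility. Thus every clause contains a true literal.
\end{proof}

\section{The Embedding Problem for Markov Chains}\label{sec:classical}
We now build a stochastic matrix whose entries record the inequalities of Section \ref{sec:clocks}. Throughout, $\eps$ is a small positive number with $\sqrt\eps$ rational.

\subsection{The Target Matrix}
Let $n$ be the number of regimes, and let $A$ be the symmetric $0$--$1$ matrix of the neighbour relation. Define a symmetric matrix $B$ as follows:
\begin{enumerate}
\item $B_{xy}=B_{yx}:=\beta(e,f)$ if the consecutive pair $(e,f)$ leads from $x$ to $y$;
\item $B_{xy}:=(A^2)_{xy}$ if $x\ne y$ are in the same layer;
\item $B_{xy}:=0$ otherwise.
\end{enumerate}
By Lemma \ref{lem:graph}, $B$ is well defined and $0\le B\le A^2$.

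We also need a positive background matrix which absorbs all longer routes and still has bounded row sums. Put
\[
R:=\sum_{k=0}^n\frac{(A/5)^k}{(k+1)^2}+\frac Jn .
\]

\begin{lem}\label{lem:R}
The matrix $R$ is symmetric and positive, and
\[
R\ge I+A/20,\qquad\norm R\le3,\qquad R^2\le19R .
\]
\end{lem}
\begin{proof}
All row and column sums of $(A/5)^k$ are at most one, which leaves only the last inequality to be checked. Put $c_k:=(k+1)^{-2}$ and write $R=R_0+J/n$. If $i+j=k$, then $c_{\max(i,j)}\le4c_k$. Hence $\sum_{i+j=k}c_ic_j\le8c_k\sum_ic_i\le14c_k$. Since $\sum_{k>n}c_k\le1/n$ and the entries of $(A/5)^k$ are at most one, it follows that $R_0^2\le14R_0+14J/n=14R$. Finally, $R_0J\le2J$, $JR_0\le2J$ and $(J/n)^2=J/n$, so the other terms of $R^2$ add at most $5J/n$.
\end{proof}

It follows that
\[
\norm M_R:=19\max_{x,y}\frac{|M_{xy}|}{R_{xy}}
\]
is a submultiplicative norm, and that $\norm I_R$, $\norm A_R$ and $\norm B_R$ are $O(1)$.

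The \textit{target matrix} $P$ is defined by
\begin{equation}\label{eq:P}
P_{xy}:=\eps A_{xy}+\eps^2B_{xy}+\eps^{5/2}R_{xy}\qquad(x\ne y),
\end{equation}
with the diagonal chosen so that each row sums to one. The off-diagonal entries of a row sum to at most $5\eps+25\eps^2+3\eps^{5/2}\le6\eps$. Thus $P$ is a symmetric stochastic matrix with positive entries, and
\begin{equation}\label{eq:Pdiag}
P_{xx}\ge1-6\eps,\qquad\norm{P-I}\le12\eps .
\end{equation}
For fixed $\eps$, its entries are rational and can be computed from $F$ in polynomial time.

\subsection{From an Assignment to a Chain}
A good schedule reproduces $P$ from below, up to third-order terms. The background $R$ leaves enough room to supply the rest with one constant generator.

\begin{prop}\label{prop:yes}
If $F$ is satisfiable, then $P$ is generated by a piecewise constant family of rate matrices with $\int_0^1q_x\,dt\le6\eps$ for every $x$.
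\end{prop}
\begin{proof}
Take the schedule of Proposition \ref{prop:clocks}(1). For each arc $e=(x,y)$, write $T_{xy}:=T_e$, and let $T_{yx}$ be a further independent variable with the law of $1-T_e$. We claim that
\begin{equation}\label{eq:second}
\sum_{v:\,A_{xv}A_{vy}=1}\Prob(T_{xv}<T_{vy})\le B_{xy}\qquad(x\ne y).
\end{equation}
If $x$ and $y$ are in the same layer, this is trivial. If they are not, and the sum is non-empty, it has one term by Lemma \ref{lem:graph}. That term comes from a consecutive pair $(e,f)$, traversed forwards or backwards. In both cases it equals $\Prob(T_e<T_f)\le\beta(e,f)$.

For neighbours $x,y$, let $q_{xy}$ be $\eps$ times the density of $T_{xy}$, and let the other off-diagonal rates vanish. The resulting transition matrix is
\[
W=I+\sum_{k\ge1}W_k,\qquad W_k:=\int_{0<t_1<\dots<t_k<1}Q(t_1)\cdots Q(t_k)\,dt_1\cdots dt_k .
\]
Since $\int_0^1|Q|\,dt\le\eps(A+5I)$, we have $|W_k|\le\eps^k(A+5I)^k$. Therefore
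\[
\norm{W-I}_R=O(\eps),\qquad\norm{W_2}_R=O(\eps^2),\qquad\norm{W-I-W_1-W_2}_R=O(\eps^3).
\]
For $x\ne y$ we have $(W_1)_{xy}=\eps A_{xy}$. In $(W_2)_{xy}$, the terms containing a diagonal entry of $Q$ are non-positive, so \eqref{eq:second} gives $(W_2)_{xy}\le\eps^2B_{xy}$. Comparing with \eqref{eq:P}, we obtain
\begin{equation}\label{eq:slack}
\big(\eps^{5/2}-O(\eps^3)\big)R_{xy}\le(P-W)_{xy}\le O(\eps^2)R_{xy}\qquad(x\ne y).
\end{equation}
The rows of $P-W$ sum to zero, $\norm R\le3$ and $R_{xx}\geq1$. Hence \eqref{eq:slack} also controls the diagonal, and $\norm{P-W}_R=O(\eps^2)$.

By the Neumann series, $W$ is invertible and $\norm{W^{-1}-I}_R=O(\eps)$. The matrix $D:=W^{-1}(P-W)$ has zero row sums and satisfies $\norm{D-(P-W)}_R=O(\eps^3)$. Define $Q^*:=\log(I+D)$ by its power series. Then $Q^*$ has zero row sums, and
\[
\norm{Q^*-(P-W)}_R=O(\eps^3).
\]
By \eqref{eq:slack}, the off-diagonal entries of $Q^*$ are positive for small $\eps$. So $Q^*$ is a rate matrix, and $P=W(I+D)=We^{Q^*}$.

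Run the first chain and then the chain with generator $Q^*$, and rescale time to $[0,1]$. The integrated rate of leaving any regime is at most $5\eps+O(\eps^2)\le6\eps$.
\end{proof}

\subsection{From a Chain to an Assignment}
For the converse we must allow arbitrary rates. In particular, we have to exclude a chain that moves rapidly and happens to return near its starting point. This is done with the backward potentials $\varphi_x(t,y):=P_{yx}(t,1)$.

\begin{lem}\label{lem:slow}
Let $\alpha\le1/4$. If a solution of \eqref{eq:kolm} satisfies $P_{xx}(0,1)\ge1-\alpha$ for all $x$, then $\lambda_x:=\int_0^1q_x\,dt\le2\alpha$ for all $x$.
\end{lem}
\begin{proof}
Fix $t$. The number $P_{xx}(0,1)$ is an average of the values of $\varphi_x(t,\cdot)$, so there is a regime $y(x)$ with $\varphi_x(t,y(x))\ge1-\alpha$. Since $\sum_x\varphi_x(t,y)=1$ for every $y$, the map $x\mapsto y(x)$ is injective, and hence bijective. Every row of $P(t,1)$ thus contains an entry at least $1-\alpha$, and all entries lie in $[0,\alpha]\cup[1-\alpha,1]$.

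As $P(t,1)$ is continuous in $t$ and $P(1,1)=I$, we conclude that $\varphi_x(t,y)\le\alpha$ for all $t$ and all $y\ne x$. Conditioning on the first jump from $x$ gives
\[
1-\alpha\le P_{xx}(0,1)\le e^{-\lambda_x}+(1-e^{-\lambda_x})\,\alpha .
\]
Thus $1-e^{-\lambda_x}\le\alpha/(1-\alpha)$, and $\lambda_x\le\alpha/(1-2\alpha)\le2\alpha$.
\end{proof}

We can now prove the first main result.

\begin{thm}\label{thm:classical}
There is an absolute constant $\eps_0>0$ such that the following holds for every $\eps\in(0,\eps_0]$ with $\sqrt\eps$ rational. Let $P$ be the matrix \eqref{eq:P}.
\begin{enumerate}
\item If $F$ is satisfiable, then $P\in\cE_n$.
\item If $F$ is not satisfiable, then $\norm{P-P'}>\eps^{5/2}$ for every $P'\in\cE_n$.
\end{enumerate}
Consequently, $\Emb_\delta$ is NP-hard for $\delta=\eps^{5/2}$, even on symmetric positive matrices with $\norm{P-I}\le12\eps$.
\end{thm}
\begin{proof}
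Part (1) is Proposition \ref{prop:yes}. For part (2), suppose that $P'$ is generated by rates $Q(t)$ and that $\norm{P-P'}\le\eps^{5/2}$. By \eqref{eq:Pdiag}, Lemma \ref{lem:slow} applies with $\alpha=7\eps$, so $\lambda_x\le14\eps$ for all $x$.

For an arc $e=(x,v)$, put $\nu_e:=\int_0^1q_{xv}\,dt$. The probability of going from $x$ to $v$ with exactly one jump lies between $e^{-28\eps}\nu_e$ and $\nu_e$. The probability of making two or more jumps is at most $(14\eps)^2$. Since $P'_{xv}=\eps+O(\eps^2)$, it follows that
\[
\nu_e=\eps\,(1+O(\eps)).
\]
Define a schedule by giving $T_e$ the density $q_{xv}/\nu_e$.

Let $(e,f)$ be a consecutive pair, with $x\to v\to y$. Counting only the paths that make exactly these two jumps, we get
\[
e^{-42\eps}\,\nu_e\nu_f\,\Prob(T_e<T_f)\le P'_{xy}\le\eps^2\beta(e,f)+4\eps^{5/2}.
\]
Hence $\Prob(T_e<T_f)\le\beta(e,f)+O(\sqrt\eps)$. For small $\eps$ the schedule is $\frac1{100}$-admissible, and $F$ is satisfiable by Proposition \ref{prop:clocks}(2).
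\end{proof}

\noindent\textbf{Remark.} The law $\pi(x,y):=P_{xy}/n$ has two uniform marginals. Take as reference the chain with uniform initial law and all switching rates equal to one. The Schr\"odinger problem for these marginals is then solved by the reference itself. If the \textit{joint} endpoint law $\pi$ is prescribed instead, Theorem \ref{thm:classical} shows that it is NP-hard to decide whether any Markov chain with integrable rates meets the constraint.

\section{The Embedding Problem for Quantum Channels}\label{sec:quantum}
We keep the regimes and the matrix $P$ of the previous section. The new task is to extract a schedule from an arbitrary Lindblad equation, with estimates that do not depend on $n$.

\subsection{The Target Channel}
Put $c:=1-6\eps$ and define
\begin{equation}\label{eq:Phi}
\Phi(\rho):=c\rho+\sum_{x,y}(P_{xy}-c\,\delta_{xy})\,\rho_{xx}\,\ket y\bra y ,
\end{equation}
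where $\delta_{xy}$ is the Kronecker delta. This map evolves the diagonal of $\rho$ by $P$ and multiplies each off-diagonal entry by $c$. By \eqref{eq:Pdiag}, $\Phi=c\,\id+(1-c)\Theta$ for a channel $\Theta$. Hence $\Phi$ is a channel and $\norm{\Phi-\id}\le12\eps$. Since $P$ is symmetric, $\Phi$ is unital and self-adjoint for the Hilbert--Schmidt product.

\begin{prop}\label{prop:qyes}
If $F$ is satisfiable, then $\Phi\in\cM_n$.
\end{prop}
\begin{proof}
Take the rates of Proposition \ref{prop:yes}. Put $\lambda_x:=\int_0^1q_x\,dt\le6\eps$ and $g_x:=-\log c-\lambda_x\ge0$. In \eqref{eq:lind}, choose $H=0$ and the jump operators
\[
\sqrt{q_{xy}(t)}\,\ket y\bra x\quad(x\ne y),\qquad\sqrt{g_x}\,\ket x\bra x .
\]
The diagonal of $\rho$ then follows the classical chain. An off-diagonal entry $\rho_{xy}$ is multiplied by $\exp(-\frac12(\lambda_x+g_x+\lambda_y+g_y))=c$.
\end{proof}

\subsection{The Jump Expansion}
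Consider any equation \eqref{eq:lind}, and let $\Psi_t$ be the channel $\rho(0)\mapsto\rho(t)$. Subtracting a multiple of the identity from a jump operator can be compensated by a change of $H$. We may therefore assume that $\tr L_k(t)=0$ for all $k$ and $t$.

Let $K_t$ be the evolution without jumps:
\[
\dot K_t=\Big(-iH-\tfrac12\sum_kL_k^*L_k\Big)K_t,\qquad K_0=I .
\]
It is invertible. We conjugate the jump operators by it, in analogy with rescaling classical rates by ratios of a potential:
\[
M_k(t):=K_t^{-1}L_k(t)K_t,\qquad\tr M_k(t)=0 .
\]
Then $\tilde\rho:=K_t^{-1}\rho\,(K_t^*)^{-1}$ solves $\dot{\tilde\rho}=\sum_kM_k\tilde\rho M_k^*$. Iterating this equation gives
\begin{equation}\label{eq:dyson}
\Psi_t(\rho)=\sum_{r\ge0}\int_{\omega\in\Omega_r(t)}K_tM_\omega\,\rho\,M_\omega^*K_t^*,\qquad M_\omega:=M_{k_r}(s_r)\cdots M_{k_1}(s_1).
\end{equation}
Here $\int_{\Omega_r(t)}$ means summation over $k_1,\dots,k_r$ and integration over $0<s_1<\dots<s_r<t$. The term $r=0$ is $K_t\rho K_t^*$.

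Define
\[
\gamma_t:=\Big\|\int_0^t\sum_kM_k^*M_k\,ds\Big\|_\op,\qquad E_t:=I-K_t^*K_t,\qquad\eta_t:=\norm{E_t}_\op .
\]
Integrating out the jumps one at a time, starting with the last, we find for every vector $\psi$ that
\begin{equation}\label{eq:rjump}
\int_{\Omega_r(t)}|M_\omega\psi|^2\le\gamma_t^r\,|\psi|^2 .
\end{equation}
Moreover, $E_t=\int_0^t\sum_kM_k^*K_s^*K_sM_k\,ds$. Thus $E_t$ is positive semidefinite and non-decreasing, $K_t$ is a contraction, and $K_s^*K_s\ge(1-\eta_t)I$ for $s\le t$. It follows that
\begin{equation}\label{eq:gammaeta}
\gamma_t\le\frac{\eta_t}{1-\eta_t}.
\end{equation}

Let $\mathcal J_t$ be the sum of the terms with $r\ge1$ in \eqref{eq:dyson}. Since $\Psi_t$ preserves the trace, $\tr\mathcal J_t(\ket\psi\bra\psi)=\bra\psi E_t\ket\psi$. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{eq:jumpnorm}
\norm{\mathcal J_t(\ket\psi\bra\chi)}_1\le\bra\psi E_t\ket\psi^{1/2}\,\bra\chi E_t\ket\chi^{1/2}.
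\end{equation}

The next lemma is the quantum counterpart of Lemma \ref{lem:slow}.

\begin{lem}\label{lem:qslow}
Suppose that $\norm{\Psi_1-\id}\le\alpha\le1/200$. Then $\gamma_1\le10\alpha$, and there is a complex number $z$ with $|z|=1$ and $\norm{zK_1-I}_\op\le20\alpha$.
\end{lem}
\begin{proof}
Fix a time $t$ with $\eta:=\eta_t\le1/12$. By \eqref{eq:gammaeta}, $\gamma:=\gamma_t\le12\eta/11$. Write $\Psi_1=\Lambda\circ\Psi_t$, where $\Lambda$ is the channel generated on $[t,1]$. Choose a Kraus representation $\Lambda(\rho)=\sum_jN_j\rho N_j^*$, with $\sum_jN_j^*N_j=I$.

\textit{Step 1: the average jump probability.} Each number $\bra x\Psi_1(\ket x\bra y)\ket y$ is within $\alpha$ of one. Summing over $x,y$ and using \eqref{eq:dyson}, we get
\begin{equation}\label{eq:fid}
n^2(1-\alpha)\le\sum_j\sum_{r\ge0}\int_{\Omega_r(t)}|\tr(N_jK_tM_\omega)|^2 .
\end{equation}
By \eqref{eq:rjump}, $\int_{\Omega_r(t)}\norm{M_\omega}_\HS^2\le n\gamma^r$. Write an arbitrary matrix as $G=aI+G_0$ with $\tr G_0=0$. Because the $M_k$ are traceless,
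\[
|\tr G|^2+\int_{\Omega_1(t)}|\tr(GM_\omega)|^2\le n\norm{aI}_\HS^2+n\gamma\norm{G_0}_\HS^2\le n\norm G_\HS^2 .
\]
The terms with $r\ge2$ add at most $n\norm G_\HS^2\,\gamma^2/(1-\gamma)\le2n\eta^2\norm G_\HS^2$.

Apply these bounds to $G=N_jK_t$. With $p:=\tr E_t/n$, we have $\sum_j\norm{N_jK_t}_\HS^2=n(1-p)$. So \eqref{eq:fid} yields $1-\alpha\le(1-p)(1+2\eta^2)$, and hence
\begin{equation}\label{eq:avg}
p\le\alpha+2\eta^2 .
\end{equation}

\textit{Step 2: the largest jump probability.} Let $\psi$ and $\chi$ be unit eigenvectors of $E_t$ for its largest eigenvalue $\eta$ and its smallest eigenvalue $\eta'\le p$. Since $\Lambda$ contracts the trace norm, \eqref{eq:jumpnorm} gives
\[
1-\alpha\le\norm{\Psi_t(\ket\psi\bra\chi)}_1\le\sqrt{(1-\eta)(1-\eta')}+\sqrt{\eta\eta'}\le1-\tfrac12\big(\sqrt\eta-\sqrt{\eta'}\big)^2 .
\]
Thus $\sqrt\eta\le\sqrt p+\sqrt{2\alpha}$. Combining this with \eqref{eq:avg},
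\[
\eta\le2p+4\alpha\le6\alpha+4\eta^2\le6\alpha+\eta/3 .
\]
We have shown that $\eta_t\le1/12$ implies $\eta_t\le9\alpha<1/12$. Since $\eta_t$ is continuous and $\eta_0=0$, it follows that $\eta_1\le9\alpha$. By \eqref{eq:gammaeta}, $\gamma_1\le10\alpha$.

\textit{Step 3: the evolution without jumps.} By \eqref{eq:jumpnorm}, for all unit vectors $\psi$ and $\chi$,
\[
\norm{K_1\ket\psi\bra\chi K_1^*-\ket\psi\bra\chi}_1\le\alpha+\eta_1\le10\alpha .
\]
Fix $\chi$, put $w:=\bra\chi K_1^*\ket\chi$, and apply the matrix on the left to $\chi$. This gives $|wK_1\psi-\psi|\le10\alpha$ for every unit $\psi$. As $K_1$ is a contraction, $1-10\alpha\le|w|\le1$. The number $z:=w/|w|$ has the required property.
\end{proof}

\subsection{From a Lindblad Equation to an Assignment}
We now read the clocks from the matrix elements of the operators $M_k$. Interference between different routes is harmless because, by Lemma \ref{lem:graph}, each recorded pair of regimes is joined by only one route of length two.

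\begin{thm}\label{thm:quantum}
There is an absolute constant $\eps_1>0$ such that the following holds for every $\eps\in(0,\eps_1]$ with $\sqrt\eps$ rational. Let $\Phi$ be the channel \eqref{eq:Phi}.
\begin{enumerate}
\item If $F$ is satisfiable, then $\Phi\in\cM_n$.
\item If $F$ is not satisfiable, then $\norm{\Phi-\Psi}>\eps^{5/2}$ for every $\Psi\in\cM_n$.
\end{enumerate}
Consequently, $\QEmb_\delta$ is NP-hard for $\delta=\eps^{5/2}$, even on unital self-adjoint channels with $\norm{\Phi-\id}\le12\eps$.
\end{thm}
\begin{proof}
Part (1) is Proposition \ref{prop:qyes}. For part (2), suppose that $\Psi=\Psi_1$ is Markovian and that $\norm{\Phi-\Psi}\le\eps^{5/2}$. Lemma \ref{lem:qslow} applies with $\alpha=13\eps$. Replacing $K_1$ by $K:=zK_1$ does not change \eqref{eq:dyson}, and we have
\begin{equation}\label{eq:small}
\gamma_1=O(\eps),\qquad\norm{K-I}_\op=O(\eps).
\end{equation}
The stochastic matrix $P'_{xy}:=\bra y\Psi(\ket x\bra x)\ket y$ satisfies $\norm{P'-P}\le\eps^{5/2}$. By \eqref{eq:dyson},
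\begin{equation}\label{eq:pop}
P'_{xy}=\sum_{r\ge0}\int_{\Omega_r(1)}|\bra yKM_\omega\ket x|^2 .
\end{equation}
Below, $\norm\cdot_2$ is the $L^2$ norm of a scalar or vector function on $\Omega_1(1)$ or $\Omega_2(1)$, and
\[
m_{xy}(t,k):=\bra yM_k(t)\ket x .
\]

\textit{One jump.} Let $S$ be a set of regimes not containing $x$, and let $\Pi_S$ be the corresponding coordinate projection. Sum \eqref{eq:pop} over $y\in S$. By \eqref{eq:small} and \eqref{eq:rjump}, the term $r=0$ and the terms $r\ge2$ contribute $O(\eps^2)$. The term $r=1$ is $\norm{\Pi_SKM_\omega\ket x}_2^2$. Removing $K$ changes this norm, which is $O(\eps^{1/2})$, by $O(\eps^{3/2})$. It therefore changes its square by $O(\eps^2)$. Together with \eqref{eq:P}, this gives
\begin{equation}\label{eq:one}
\sum_{y\in S}\norm{m_{xy}}_2^2=\eps\sum_{y\in S}A_{xy}+O(\eps^2).
\end{equation}
In particular, $\norm{m_{xv}}_2^2=\eps(1+O(\eps))$ for each arc $e=(x,v)$. Define a schedule by giving $T_e$ the density
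\[
t\mapsto\norm{m_{xv}}_2^{-2}\sum_k|m_{xv}(t,k)|^2 .
\]

\textit{Two jumps.} Let $(e,f)$ be a consecutive pair, with $x\to v\to y$. Let $\mathcal N$ consist of $x$ and its neighbours, and let $S$ be the complement of $\mathcal N$. For $s<t$, decompose the amplitude of two jumps as
\begin{align*}
\bra yKM_{k'}(t)M_k(s)\ket x={}&m_{vy}(t,k')\,m_{xv}(s,k)\\
&+\sum_{w\in\mathcal N\setminus\{v\}}m_{wy}(t,k')\,m_{xw}(s,k)\\
&+\bra yM_{k'}(t)\,\Pi_S\,M_k(s)\ket x\\
&+\bra y(K-I)M_{k'}(t)M_k(s)\ket x .
\end{align*}
By \eqref{eq:pop}, the left side has norm at most $(P'_{xy})^{1/2}$. We estimate the four lines on the right.
\begin{enumerate}
\item The first has squared norm exactly $\norm{m_{xv}}_2^2\norm{m_{vy}}_2^2\,\Prob(T_e<T_f)$.
\item The second has at most five terms. By Lemma \ref{lem:graph}, each $w$ in the sum is neither $y$ nor a neighbour of $y$, so $\norm{m_{wy}}_2=O(\eps)$ by \eqref{eq:one}. Also $\norm{m_{xw}}_2\le\gamma_1^{1/2}$. The norm of this line is therefore $O(\eps^{3/2})$.
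\item Integrating first in $(t,k')$, the third has norm at most $\gamma_1^{1/2}\big(\sum_{w\in S}\norm{m_{xw}}_2^2\big)^{1/2}$. This is $O(\eps^{3/2})$ by \eqref{eq:one}, since $S$ contains no neighbour of $x$.
\item The fourth has norm at most $\norm{K-I}_\op\,\gamma_1=O(\eps^2)$.
\end{enumerate}
The triangle inequality gives
\[
\eps\,(1+O(\eps))\,\Prob(T_e<T_f)^{1/2}\le\big(\eps^2\beta(e,f)+4\eps^{5/2}\big)^{1/2}+O(\eps^{3/2}).
\]
Dividing by $\eps$ and squaring, we find $\Prob(T_e<T_f)\le\beta(e,f)+O(\sqrt\eps)$. For small $\eps$, Proposition \ref{prop:clocks}(2) shows that $F$ is satisfiable.
\end{proof}

\section{Certificates and Consequences}
It remains to show that NP is also an upper bound. No restriction to a neighbourhood of the identity is needed here.

\subsection{Membership in NP}
The determinant of an embeddable input bounds the total activity of every evolution that generates it. A short list of constant generators therefore approximates that evolution.

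\begin{thm}\label{thm:np}
The promise problems $\Emb_\delta$ and $\QEmb_\delta$ belong to NP. This remains true if $1/\delta$ is an integer given in unary as part of the input.
\end{thm}
\begin{proof}
In this proof, ``polynomial'' refers to the length of the input. If the determinant of the input is positive, then the logarithm of its reciprocal is polynomially bounded.

Suppose that $P\in\cE_n$. Then $\det P=\exp\int_0^1\tr Q\,dt>0$ and $\norm{Q(t)}\le-2\tr Q(t)$. Hence $\tau:=\int_0^1\norm{Q(t)}\,dt$ is polynomially bounded.

Suppose next that $\Psi\in\cM_n$, and take traceless jump operators. Passing to the frame that rotates with $H(t)$, we write $\Psi$ as an evolution with zero Hamiltonian and traceless jump operators, followed by conjugation with a unitary. This unitary is $e^{-iH_0}$ for some Hermitian $H_0$ with $\norm{H_0}_\op\le\pi$. In the first part,
\[
\tr\cL_t=-n\sum_k\norm{L_k(t)}_\HS^2,\qquad\norm{\cL_t}\le2\sum_k\norm{L_k(t)}_\HS^2 ,
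\]
where $\tr\cL_t$ is the trace of $\cL_t$ as a linear map. Also $\det\Psi=\exp\int\tr\cL_t\,dt$. Concatenating the two parts, we again obtain a path of generators whose norm has a polynomially bounded integral $\tau$.

In either case, cut the time interval into $m\ge\tau$ pieces, on each of which the norm of the generator has integral $\tau/m$. The integral $G_j$ of the generator over the $j$-th piece is again a rate matrix or a Lindblad generator. The evolution over this piece and $e^{G_j}$ agree to first order, so they differ by at most $2(\tau/m)^2$. All these maps have norm one. The ordered product of the $e^{G_j}$ is therefore within $2\tau^2/m$ of the input, and a polynomial $m$ achieves any prescribed inverse polynomial accuracy.

The certificate lists the $G_j$. In the classical case it gives their off-diagonal entries. In the quantum case it gives, for each $j$, a Hamiltonian and at most $n^2$ jump operators, obtained from a Kraus representation of the integrated map $\rho\mapsto\sum_kL_k\rho L_k^*$. These data have polynomially bounded magnitude. They can be rounded to inverse polynomial precision while still defining generators, and for generators $\|e^G-e^{G'}\|\le\norm{G-G'}$.

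The verifier checks the bound on the magnitudes. It then computes, to within $\delta/4$, the sum of the absolute values of the entries of the difference between the product and the input. It accepts if the computed value is at most $\delta/2$. This sum dominates our norms and exceeds them by at most a polynomial factor. Hence every embeddable input has an accepted certificate. Conversely, any certificate describes an element of $\cE_n$ or $\cM_n$, so acceptance implies that the input is at distance less than $\delta$ from that set.
\end{proof}

Combining Theorems \ref{thm:classical}, \ref{thm:quantum} and \ref{thm:np} gives the following classification.

\begin{cor}\label{cor:complete}
There is an absolute constant $\delta_0>0$ such that $\Emb_\delta$ and $\QEmb_\delta$ are NP-complete for every fixed $\delta\in(0,\delta_0]$. In particular:
\begin{enumerate}
\item exact membership in $\cE_n$, in $\cM_n$, or in the closure of either set is NP-hard;
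\item unless $\mathrm P=\mathrm{NP}$, the distance to $\cE_n$ or to $\cM_n$ cannot be approximated in polynomial time within the additive error $\delta_0/3$.
\end{enumerate}
\end{cor}

\subsection{Further Questions}
Corollary \ref{cor:complete} determines the complexity of both embedding problems at small constant accuracy. For exact membership it gives only a lower bound. We do not know whether that problem is in NP, or whether it is hard for the existential theory of the reals.

The constant $\delta_0$ supplied by the proof is very small, and we have not tried to improve it. It would be interesting to know at what accuracy the problems become tractable. Finally, our norms take the worst case over initial states, which is why a single violated clause can be detected. One may ask whether hardness at constant accuracy persists for the average over initial regimes, or for the trace distance between normalized Choi matrices.

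\end{document}
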